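\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\smallqed}{\hfill {\tiny ($\Box$)}}
\newcommand{\2}{\vspace{2mm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Spanning eulerian subdigraphs avoiding $k$ prescribed arcs in
$(k+1)$-arc-strong semicomplete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is {\bf supereulerian} if some closed trail visits all of its vertices, and it is
{\bf semicomplete} if any two of its vertices are adjacent. Let $f(k)$ be the least integer such
that deleting $k$ arcs from an $f(k)$-arc-strong semicomplete digraph always leaves a supereulerian
digraph. Bang-Jensen, Havet and Yeo conjectured that $f(k)=k+1$, and Bang-Jensen, D\'epr\'es and Yeo
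showed that $f(k)\leq\lceil\frac{6k+1}{5}\rceil$. We prove the conjecture for all $k$. The proof also
shows that every $\ell$-arc-strong digraph with fewer than $\binom{\ell+1}{2}$ non-adjacent pairs is
supereulerian, which is best possible. We then prove that every digraph $D$ with
$\lambda(D)\geq 5\alpha(D)-1$ is supereulerian. This establishes a conjecture of Bang-Jensen and
Thomass\'e up to a constant factor.

\2

\noindent{\bf Keywords:} Arc-connectivity, Supereulerian digraph, Semicomplete digraph,
Independence number, Avoiding prescribed arcs
\end{abstract}

\section{Introduction}

For notation not defined here we refer to \cite{book}. Digraphs are finite and have no loops or
parallel arcs, but they may have cycles of length 2. Our starting point is the following theorem.

\begin{theorem}[Camion~\cite{camion}]\label{thm:camion}
A strong semicomplete digraph on at least two vertices is hamiltonian.
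\end{theorem}

A set of arcs is {\bf balanced} if each vertex is the head of as many of these arcs as it is the tail
of. A digraph is {\bf eulerian} if its underlying graph is connected and its arc set is balanced.
Eulerian digraphs are strong, and we count a single vertex as eulerian. A digraph with a spanning
eulerian subdigraph is {\bf supereulerian}.

Let $D=(V,A)$ be a digraph and let $X\subseteq V$. We write $D[X]$ for the subdigraph induced by $X$,
and $d^+_D(X)$ and $d^-_D(X)$ for the numbers of arcs leaving and entering $X$. The
{\bf arc-connectivity} $\lambda(D)$ is the minimum of $d^+_D(X)$ over all non-empty $X\neq V$, and $D$
is {\bf $\mathbf{k}$-arc-strong} if $\lambda(D)\geq k$. A {\bf non-neighbour} of $v$ is a vertex other
than $v$ with no arc to or from $v$. The independence number of $D$ is denoted by $\alpha(D)$.
Bang-Jensen and Thomass\'e proposed the following extension of Theorem~\ref{thm:camion} to closed
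trails in arbitrary digraphs (see \cite{maddaloni}).

\begin{conjecture}\label{conj:BJT}
If $\lambda(D)\geq\alpha(D)$, then $D$ is supereulerian.
\end{conjecture}

Bang-Jensen and Maddaloni \cite{maddaloni} confirmed this for semicomplete multipartite digraphs and
for quasi-transitive digraphs. They also showed that when $\lambda(D)\geq\alpha(D)$, some balanced set
of arcs covers every vertex. The difficulty is to make such a set connected. Indeed, Liu and Zhou
\cite{liuzhou} recently noted that it was still unknown whether any constant arc-connectivity suffices
when $\alpha(D)=2$.

One way to obtain digraphs of small independence number is to delete a few arcs from a tournament.
For vertex-connectivity and hamiltonian cycles, the effect of doing so is known exactly.

\begin{theorem}[Fraisse and Thomassen~\cite{fraisse}]\label{thm:FT}
Deleting $k$ arcs from a $(k+1)$-strong tournament leaves a hamiltonian digraph.
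\end{theorem}

Bang-Jensen, Havet and Yeo \cite{havetyeo} studied the arc version of this result. Let $f(k)$ be the
least integer such that $D\setminus A'$ is supereulerian whenever $D$ is an $f(k)$-arc-strong
semicomplete digraph and $A'$ is a set of $k$ of its arcs. A $k$-arc-strong semicomplete digraph may
have a vertex of out-degree $k$, so $f(k)\geq k+1$. They showed that $f(k)\leq\frac{(k+1)^2}{4}+1$ and
made the following conjecture, which they verified for $k\leq 3$.

\begin{conjecture}[\cite{havetyeo}]\label{conj:BHY}
For all $k\geq 0$ we have $f(k)=k+1$.
\end{conjecture}

To our knowledge, the best upper bound so far is the following.

\begin{theorem}[Bang-Jensen, D\'epr\'es and Yeo~\cite{depres}]\label{thm:BDY}
For all $k\geq 0$ we have $f(k)\leq\lceil\frac{6k+1}{5}\rceil$.
\end{theorem}

Our main result is that Conjecture~\ref{conj:BHY} is true.

\begin{theorem}\label{thm:main}
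Let $k\geq 0$, let $D$ be a semicomplete digraph with $\lambda(D)\geq k+1$ and let $A'$ consist of at
most $k$ arcs of $D$. Then $D\setminus A'$ has a spanning eulerian subdigraph, and one can be found in
polynomial time.
\end{theorem}

We derive it from a statement about all strong digraphs. Call an eulerian subdigraph $C$ of $D$
{\bf maximal} if $V(C)$ is not properly contained in the vertex set of another eulerian subdigraph.

\begin{theorem}\label{thm:cut}
Let $C$ be a maximal eulerian subdigraph of a strong digraph $D=(V,A)$ and let $v\in V\setminus V(C)$.
Then there is a non-empty set $X\subseteq V\setminus\{v\}$ such that $v$ has at least $d^+_D(X)$
non-neighbours in $V(C)\setminus X$.
\end{theorem}

Theorem~\ref{thm:cut} also settles some cases of Conjecture~\ref{conj:BJT}. A {\bf split digraph} is
one whose vertex set can be partitioned into an independent set and a set inducing a semicomplete
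digraph.

\begin{corollary}\label{cor:few}
Let $\ell\geq 1$ and let $D$ be an $\ell$-arc-strong digraph. Each of the following conditions implies
that $D$ is supereulerian.
\begin{description}
\item[(i):] At most $\ell$ vertices of $D$ have $\ell$ or more non-neighbours.
\item[(ii):] $D$ has fewer than $\binom{\ell+1}{2}$ pairs of non-adjacent vertices.
\item[(iii):] $D$ is a split digraph and $\alpha(D)\leq\ell$.
\end{description}
All three bounds are best possible for every $\ell$.
\end{corollary}

We do not prove Conjecture~\ref{conj:BJT} in full. However, a different argument shows that it holds
for all digraphs up to a factor of 5.

\begin{theorem}\label{thm:linear}
If $\lambda(D)\geq 5\alpha(D)-1$, then $D$ is supereulerian.
\end{theorem}

In particular, every 9-arc-strong digraph of independence number 2 is supereulerian, which answers the
question mentioned in \cite{liuzhou}.

The proofs of Theorems~\ref{thm:main} and~\ref{thm:cut} need no outside results. For
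Corollary~\ref{cor:few} and Theorem~\ref{thm:linear} we rely on the classical theorems below.

\begin{theorem}[Mader~\cite{mader}]\label{thm:mader}
For any two vertices $x,y$ of a strong digraph $D$, there is an $(x,y)$-path $P$ with
$\lambda(D\setminus A(P))\geq\lambda(D)-1$.
\end{theorem}

\begin{theorem}[Chv\'atal and Lov\'asz~\cite{chvatal}]\label{thm:CL}
Every digraph has an independent set $Q$ such that each vertex can be reached from $Q$ by a path of
length at most $2$.
\end{theorem}

\begin{theorem}[Hoffman~\cite{hoffman}]\label{thm:hoffman}
Suppose that each arc $e$ of a digraph has a lower bound $l(e)$ and an upper bound $c(e)$, where
$0\leq l(e)\leq c(e)$, $l(e)\in\mathbb{Z}$ and $c(e)\in\mathbb{Z}\cup\{\infty\}$. There is an integer
circulation within these bounds if and only if, for every vertex set, the sum of $l$ over the entering
arcs is at most the sum of $c$ over the leaving arcs.
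\end{theorem}

\begin{theorem}[Tur\'an~\cite{turan}]\label{thm:turan}
A graph with $s$ vertices and independence number at most $a$ has at least
$\frac{s}{2}\left(\frac{s}{a}-1\right)$ edges.
\end{theorem}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:cut}}

An {\bf in-branching} with root $w$ is a spanning tree whose arcs are all directed towards $w$. Thus
$w$ is the tail of none of its arcs and every other vertex is the tail of exactly one. A strong digraph
has an in-branching with any prescribed root.

Two ideas below come from \cite{depres}. The first is to exchange arcs along a cycle while keeping an
in-branching intact. The second is to obtain non-adjacent pairs from the tails of the arcs entering a
set that is closed under such exchanges. The new point is that we define this set without reference to
any branching, so that the root can be chosen afterwards.

\begin{proof}[Proof of Theorem \ref{thm:cut}]
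Call the arcs of $A\setminus A(C)$ {\bf free}. Every arc with an end outside $V(C)$ is free. For each
$w\in V(C)$, fix an in-branching $L_w$ of $C$ with root $w$. Let $D_w$ be the directed multigraph on $V$
which consists of all free arcs, together with a {\bf reversed} arc $xy$ for each arc
$yx\in A(C)\setminus A(L_w)$.

\2

{\bf Claim 1:} {\em For each $w\in V(C)$, no closed walk of $D_w$ contains both $v$ and $w$.}

\2

{\em Proof of Claim 1:} Such a walk would contain an arc leaving $V(C)$. Every arc of a closed walk
lies on a cycle, so $D_w$ would have a cycle $O$ meeting both $V(C)$ and $V\setminus V(C)$. Form a
subdigraph $C'$ of $D$ on $V(C)\cup V(O)$ as follows. Start from $C$, add the free arcs of $O$, and
delete $yx$ for each reversed arc $xy$ of $O$.

Adding $xy$ and deleting $yx$ have the same effect on the difference between out-degree and in-degree
at every vertex. As $O$ is a cycle, $A(C')$ is therefore balanced. No arc of $L_w$ is deleted, so
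$V(C)$ lies in one component of $C'$. If we follow $O$ from a vertex outside $V(C)$ until we first meet
$V(C)$, then we use only free arcs, and these belong to $C'$. Hence $C'$ is eulerian, contrary to the
maximality of $C$.~\smallqed{}

\2

Let $W$ be the set of vertices that can reach $v$ by a path of free arcs, including $v$ itself.
Construct a set $Z$ by starting from $\{v\}$ and, for as long as possible, adding a vertex $y$ that
satisfies one of the following conditions.

\begin{description}
\item[(a):] There is a free arc from the current set to $y$.
\item[(b):] There are at least two arcs of $C$ from $y$ to the current set.
\end{description}

{\bf Claim 2:} {\em For each $w\in V(C)$, every vertex of $Z$ can be reached from $v$ in $D_w$.}

\2

{\em Proof of Claim 2:} By induction on the construction of $Z$, it suffices to show that when $y$ is
added, $D_w$ has an arc from the current set to $y$. In case (a) the free arc is such an arc. In case
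(b) at most one of the two arcs lies in $L_w$, since they have the same tail. So one of them gives a
reversed arc from the current set to $y$.~\smallqed{}

\2

{\bf Claim 3:} {\em If $w\in W\cap V(C)$, then $w\notin Z$ and $C$ has no arc from $w$ to $Z$.}

\2

{\em Proof of Claim 3:} Since $w\in W$, there is a $(w,v)$-path in $D_w$. By Claim~1 there is no
$(v,w)$-path in $D_w$, so $w\notin Z$ by Claim~2. Suppose that $wz\in A(C)$ for some $z\in Z$. As $w$
is the root of $L_w$, this arc is not in $L_w$, and so $zw$ is a reversed arc of $D_w$. Claim~2 now
shows that $v$ reaches $w$ in $D_w$, a contradiction.~\smallqed{}

\2

Let $X=Z\setminus W$, and note that $v\notin X$. By Claim~3 we have
\begin{equation}\label{eq:same}
X\cap V(C)=Z\cap V(C).
\end{equation}
Since $D$ is strong, it has a path from $v$ to $V(C)$. A shortest such path consists of free arcs, so
it ends in $Z\cap V(C)$. Thus $X\neq\emptyset$.

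\2

{\bf Claim 4:} {\em Exactly $d^+_D(X)$ arcs of $C$ enter $X$.}

\2

{\em Proof of Claim 4:} Let $xy$ be a free arc with $x\in X$. Then $y\in Z$ by (a), and $y\notin W$
because $x\notin W$. So no free arc leaves $X$. As $A(C)$ is balanced, the $d^+_D(X)$ arcs of $C$ that
leave $X$ are matched in number by those that enter $X$.~\smallqed{}

\2

Let $y$ be the tail of an arc of $C$ entering $X$. Then $y\in V(C)\setminus X$, so $y\notin Z$ by
(\ref{eq:same}), and $y\notin W$ by Claim~3. All arcs incident with $v$ are free, so every
out-neighbour of $v$ is in $Z$ and every in-neighbour of $v$ is in $W$. Therefore $y$ is a
non-neighbour of $v$. Moreover, since (b) did not add $y$ to $Z$, only one arc of $C$ goes from $y$ to
$X$. The arcs counted in Claim~4 thus have $d^+_D(X)$ distinct tails, all of which are non-neighbours
of $v$ in $V(C)\setminus X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
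The digraph $D'=D\setminus A'$ is strong. Let $C$ be a maximal eulerian subdigraph of $D'$ and suppose
that it misses a vertex $v$. Apply Theorem~\ref{thm:cut} to $D'$ to obtain a set $X$, and put
$t=d^+_{D'}(X)$. As $d^+_D(X)\geq k+1$, at least $k+1-t$ arcs of $A'$ leave $X$. In $D'$ the vertex
$v\notin X$ has at least $t$ non-neighbours outside $X$. Since $D$ is semicomplete, at least $t$ arcs
of $A'$ have both ends outside $X$. Hence $|A'|\geq k+1$, a contradiction.

The maximality of $C$ was used only to exclude the cycle $O$ in Claim~1. So for every non-spanning
eulerian subdigraph $C$ of $D'$, one of the $|V(C)|$ multigraphs $D'_w$ has a cycle meeting both $V(C)$
and its complement. We can find such a cycle in polynomial time and use it to enlarge $V(C)$ as in
Claim~1. Starting from a single vertex, we reach a spanning eulerian subdigraph in fewer than $|V(D)|$
steps.
\end{proof}

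\section{Proof of Corollary \ref{cor:few}}

The following consequence of Mader's theorem is used both here and in the next section.

\begin{lemma}\label{lem:through}
Let $Q$ be a set of vertices of a digraph $D$ with $1\leq|Q|\leq\lambda(D)$. Then $D$ has an eulerian
subdigraph $B$ with $Q\subseteq V(B)$ and $\lambda(D\setminus A(B))\geq\lambda(D)-|Q|$.
\end{lemma}

\begin{proof}
Let $Q=\{q_1,\ldots,q_p\}$. If $p=1$, let $B$ be the vertex $q_1$. Otherwise put $q_{p+1}=q_1$. For
$i=1,\ldots,p$ in turn, use Theorem~\ref{thm:mader} to choose a $(q_i,q_{i+1})$-path, and delete its
arcs. Each deletion lowers the arc-connectivity by at most one, so the digraph is strong before each
step. Let $B$ be the union of the $p$ paths.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:few}]
Suppose that (i) holds. By Lemma~\ref{lem:through}, some eulerian subdigraph contains all vertices with
at least $\ell$ non-neighbours (if there are none, take any single vertex). Hence so does some maximal
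eulerian subdigraph $C$. By Theorem~\ref{thm:cut}, a vertex outside $C$ would have at least $\ell$
non-neighbours. Therefore $C$ is spanning.

If (i) fails, then $D$ has at least $\ell(\ell+1)/2$ non-adjacent pairs, so (ii) implies (i). If (iii)
holds, choose a partition of $V(D)$ into an independent set $I$ and a semicomplete part $K$ with $|I|$
as large as possible. Then $|I|\leq\ell$, and every vertex of $K$ has a neighbour in $I$. So every
vertex of $K$ has at most $\ell-1$ non-neighbours, and again (i) holds.

To see that the bounds are best possible, take two disjoint complete digraphs $K_1,K_2$ and an
independent set $I$, each with $\ell+1$ vertices. Add all arcs from $K_1$ to $I$, from $I$ to $K_2$ and
from $K_1$ to $K_2$, and add exactly $\ell$ arcs from $K_2$ to $K_1$. After the deletion of any
$\ell-1$ arcs, $K_1$ and $K_2$ are still strong and joined in both directions, and each vertex of $I$
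still has an entering and a leaving arc. So this split digraph is $\ell$-arc-strong. Its non-adjacent
pairs are exactly the $\binom{\ell+1}{2}$ pairs in $I$. It is not supereulerian, because a spanning
eulerian subdigraph would have at least $\ell+1$ arcs entering $K_2$ and at most $\ell$ arcs leaving
$K_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}}

As in \cite{maddaloni}, we obtain a balanced set of arcs from Hoffman's theorem. To make the result
connected, we require each vertex to be entered by an arc from a prescribed list.

\begin{lemma}\label{lem:flow}
Let $G=(V,A)$ be a digraph and let $U\subseteq V$. For each $u\in U$ let $E_u$ be a set of arcs of $G$
with head $u$. For $X\subseteq V$ define
\[
T(X)=\{u\in X\cap U : \mbox{no arc of $E_u$ has its tail in $X$}\}.
\]
If $|T(X)|\leq d^+_G(X)$ for all $X\subseteq V$, then there is a balanced set $F\subseteq A$ that
contains an arc of $E_u$ for each $u\in U$.
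\end{lemma}

\begin{proof}
Give each arc of $G$ lower bound 0 and upper bound 1. For each $u\in U$ add a new vertex $u'$, make
$u'$ the head of all arcs of $E_u$, and add an arc $u'u$ with lower bound 1 and upper bound $\infty$.
Given an integer circulation in this network, we can take $F$ to be the set of arcs of $G$ that carry
flow. It remains to check the condition of Theorem~\ref{thm:hoffman}.

Let $X^*$ be a set of vertices of the network and let $X=X^*\cap V$. We may assume that no arc $u'u$
leaves $X^*$, as these arcs have infinite upper bound. The lower bounds of the arcs entering $X^*$ sum
to $|J|$, where $J=\{u\in X\cap U: u'\notin X^*\}$. By our assumption, every arc that leaves $X$ in $G$
leaves $X^*$ in the network. In addition, for each $u\in J\setminus T(X)$, some arc of $E_u$ has both
ends in $X$ in $G$ and leaves $X^*$ in the network. So the upper bounds of the arcs leaving $X^*$ sum
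to at least $d^+_G(X)+|J|-|T(X)|\geq|J|$.
\end{proof}

Most of our lists will come from an acyclic subdigraph with as many arcs as possible. This amounts to
using a median order, a tool developed for tournaments by Havet and Thomass\'e \cite{median}. By a
{\bf source} we mean a vertex of in-degree zero.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $D=(V,A)$ and $a=\alpha(D)$. Let $Q$ be given by Theorem~\ref{thm:CL}, so that $|Q|\leq a$. By
Lemma~\ref{lem:through} there is an eulerian subdigraph $B$ containing $Q$ such that
$G=D\setminus A(B)$ satisfies
\begin{equation}\label{eq:conn}
\lambda(G)\geq 4a-1.
\end{equation}
Let $U=V\setminus V(B)$. We may assume that $U\neq\emptyset$. Every arc of $D$ with an end in $U$
belongs to $G$. Let $H$ be an acyclic spanning subdigraph of $D[U]$ with the maximum number of arcs,
and let $R$ be the set of sources of $H$.

\2

{\bf Claim 5:} {\em $|R|\leq a$.}

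\2

{\em Proof of Claim 5:} Suppose that $xy\in A$ with $x,y\in R$. Then $xy\notin A(H)$. Adding $xy$ to
$H$ creates no cycle, because $x$ remains a source. This contradicts the choice of $H$, so $R$ is
independent in $D$.~\smallqed{}

\2

{\bf Claim 6:} {\em Let $Y\subseteq U$ and let $S$ be the set of sources of $H[Y]$. If $|S|\geq 3a$,
then $|S|\leq d^+_H(Y)$.}

\2

{\em Proof of Claim 6:} Order $U$ so that all arcs of $H$ go forward. By maximality, $H$ contains every
forward arc of $D[U]$. No arc of $H$ has both ends in $S$, so all arcs of $D[S]$ go backward. In
particular $D[S]$ is acyclic.

Obtain $H'$ from $H$ by deleting the arcs that leave $Y$ and adding the arcs of $D[S]$. Each of
$U\setminus Y$, $S$ and $Y\setminus S$ induces an acyclic subdigraph of $H'$. Furthermore, $H'$ has no
arc from $Y$ to $U\setminus Y$ and none from $Y\setminus S$ to $S$. Hence $H'$ is acyclic, and the
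choice of $H$ gives $|A(D[S])|\leq d^+_H(Y)$. On the other hand, Theorem~\ref{thm:turan} gives
\[
|A(D[S])|\geq\frac{|S|}{2}\left(\frac{|S|}{a}-1\right)\geq|S|,
\]
and the claim follows.~\smallqed{}

\2

Let $N$ be the set of vertices of $U$ that have an in-neighbour in $V(B)$. Since $Q\subseteq V(B)$, the
choice of $Q$ implies that each $r\in R\setminus N$ has an in-neighbour in $N$. Fix one and call it
$p(r)$. Put $M=\{p(r):r\in R\setminus N\}\subseteq N$. For each $u\in U$ we define a non-empty set
$E_u$ of arcs of $G$ as follows.

\begin{itemize}
\item If $u\in M\cup(R\cap N)$, then $E_u$ consists of one arc from $V(B)$ to $u$.
\item If $u\in R\setminus N$, then $E_u$ consists of the arc from $p(u)$ to $u$.
\item If $u\in U\setminus(M\cup R)$, then $E_u$ consists of all arcs of $H$ with head $u$.
\end{itemize}

Define $T(X)$ from these sets as in Lemma~\ref{lem:flow}.

\2

{\bf Claim 7:} {\em $|T(X)|\leq d^+_G(X)$ for all $X\subseteq V$.}

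\2

{\em Proof of Claim 7:} Write $T=T(X)$. If $X=\emptyset$ or $X=V$, then $T=\emptyset$, so assume that
$X$ is a non-empty proper subset of $V$. Let $Y=X\cap U$ and let $S$ be the set of sources of $H[Y]$.
We have $R\cap X\subseteq S$, and the definition of the sets $E_u$ gives
$T\setminus(M\cup R)\subseteq S$. Thus $T\setminus M\subseteq S$.

For each $w\in T\cap M$ choose $r_w\in R\setminus N$ with $p(r_w)=w$. These vertices are distinct. Let
$m$ be the number of them that lie outside $X$, so that $m\leq a$ by Claim~5. If $r_w\in X$, then
$r_w\in S$, and $r_w\notin T$ because $w\in X$. It follows that
\[
|T|=|T\setminus M|+|T\cap M|\leq|S\cap T|+|S\setminus T|+m=|S|+m.
\]

If $|S|\leq 3a-1$, then $|T|\leq 4a-1\leq d^+_G(X)$ by (\ref{eq:conn}). So assume that $|S|\geq 3a$.
The arcs of $H$ that leave $Y$ are arcs of $G$ leaving $X$. So are the $m$ arcs $wr_w$ with
$r_w\notin X$, and none of these is in $H$, since their heads are sources of $H$. By Claim~6 we obtain
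\[
d^+_G(X)\geq d^+_H(Y)+m\geq|S|+m\geq|T|,
\]
as required.~\smallqed{}

\2

By Claim~7 and Lemma~\ref{lem:flow}, there is a balanced set $F\subseteq A(G)$ meeting every $E_u$. Let
$D^*=(V,A(B)\cup F)$. As $A(B)$ and $F$ are disjoint and balanced, their union is balanced.

In $D^*$, every vertex of $M\cup(R\cap N)$ has an in-neighbour in $V(B)$, and every vertex of
$R\setminus N$ has an in-neighbour in $M$. Each remaining vertex of $U$ is entered by an arc of
$F\cap A(H)$. Since $H$ is acyclic, following such arcs backwards must lead to $M\cup R$. Hence every
vertex can be reached from $V(B)$ in $D^*$. As $B$ is connected, $D^*$ is a spanning eulerian
subdigraph of $D$.
\end{proof}

\end{document}
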